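# A short proof of Podleś's classification of covariant calculi on quantum Minkowski spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podleś proved that the quantum homogeneous space of an inhomogeneous quantum group carries a covariant differential calculus of classical dimension if and only if a certain tensor $\tilde F$ vanishes, and that the calculus is then unique. We derive this theorem from the defining relations. Uniqueness comes from an analogue of Euler's identity for homogeneous polynomials. The criterion $\tilde F=0$ comes from one matrix identity. The same identities give the exterior algebra.

## 1. The theorem

### Notation

We work over $\mathbb C$ and sum over repeated tensor indices. The Kronecker product of matrices with possibly noncommuting entries is
$$(u\odot v)^{ij}{}_{kl}=u^i{}_k\,v^j{}_l,$$
and likewise for columns. For a scalar matrix or column $U$, put $U_1=U\odot 1_N$ and $U_2=1_N\odot U$. In a longer product, $R_k$ denotes an $N^2\times N^2$ matrix $R$ acting in positions $k,k+1$. Linear maps are applied to matrices entrywise.

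For functionals on a Hopf algebra, write
$$\rho*a=(\mathrm{id}\otimes\rho)\Delta a,\qquad a*\rho=(\rho\otimes\mathrm{id})\Delta a,\qquad \rho*\rho'=(\rho\otimes\rho')\Delta.$$
A representation means a matrix corepresentation, and $\operatorname{Mor}(v,w)$ is the space of scalar matrices $U$ with $Uv=wU$.

### Setting

The setting is that of [P, §1]. Let $\mathcal A$ be a Hopf algebra with invertible antipode $S$, all of whose representations are completely reducible. Let $\Lambda$ be an irreducible $N$-dimensional representation such that $\operatorname{Mor}(v\odot w,\Lambda\odot v\odot w)=0$ for all irreducible $v,w$. In particular,
$$\operatorname{Mor}(\Lambda,\Lambda\odot\Lambda)=0.\tag{1}$$

Fix functionals $f^i{}_j,\eta^i$ on $\mathcal A$ and numbers $T^{ij}$, and set
$$R^{ij}{}_{kl}=f^i{}_l(\Lambda^j{}_k),\qquad Z^{ij}{}_k=\eta^i(\Lambda^j{}_k),\qquad \tilde F^{ijk}{}_l=\tau^{ij}(\Lambda^k{}_l),$$
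where
$$\tau^{ij}=(R-1)^{ij}{}_{mn}\bigl(\eta^n*\eta^m-Z^{mn}{}_s\eta^s+T^{mn}\varepsilon-(f^n{}_b*f^m{}_a)T^{ab}\bigr).$$
Put $A_3=1-R_1-R_2+R_1R_2+R_2R_1-R_1R_2R_1$. The hypotheses are:

* **(H1)** $f(ab)=f(a)f(b)$, $\ \eta(ab)=f(a)\eta(b)+\eta(a)\varepsilon(b)$, $\ f(1)=1$, $\ \eta(1)=0$.
* **(H2)** $\Lambda^s{}_t(f^t{}_r*a)=(a*f^s{}_t)\Lambda^t{}_r$.
* **(H3)** $R^2=1$.
* **(H4)** $(\Lambda\odot\Lambda)(\tau*a)=a*\tau$.
* **(H5)** $A_3\tilde F=0$.
* **(H6)** $A_3(Z_1-Z_2)T=0$ and $RT=-T$.
* **(H7)** $\operatorname{Mor}(1,\Lambda^{\odot3})=0$ and $\operatorname{Mor}(1,\Lambda^{\odot2})\cap\ker(R+1)=0$.

The inhomogeneous quantum group is the Hopf algebra $\mathcal B$ generated by its Hopf subalgebra $\mathcal A$ and by $y^1,\dots,y^N$. Its comultiplication satisfies $\Delta y^i=\Lambda^i{}_j\otimes y^j+y^i\otimes1$, and its defining relations are
$$y^sa=(a*f^s{}_t)y^t+a*\eta^s-\Lambda^s{}_t(\eta^t*a)\qquad(a\in\mathcal A),\tag{2}$$
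$$(R-1)\bigl(y\odot y-Zy+T-(\Lambda\odot\Lambda)T\bigr)=0.\tag{3}$$

In the free algebra $\mathcal F=\mathbb C\langle x^1,\dots,x^N\rangle$ put
$$q=x\odot x-Zx+T,\qquad r=(R-1)q.$$
The quantum homogeneous space is the quotient $\mathcal C$ of $\mathcal F$ by the ideal generated by the entries of $r$. It is a $\mathcal B$-comodule algebra with coaction
$$\Psi(x^i)=\Lambda^i{}_j\otimes x^j+y^i\otimes1.$$

A *covariant differential calculus* $(\Gamma,\Psi^1,d)$ consists of:

* a unital $\mathcal C$-bimodule $\Gamma$;
* a coaction $\Psi^1:\Gamma\to\mathcal B\otimes\Gamma$ with $\Psi^1(a\omega b)=\Psi(a)\Psi^1(\omega)\Psi(b)$;
* a derivation $d:\mathcal C\to\Gamma$ with $\Psi^1d=(\mathrm{id}\otimes d)\Psi$ and $\Gamma=\operatorname{span}\,(d\mathcal C)\mathcal C$.

It is *$N$-dimensional* if the $dx^i$ form a basis of $\Gamma$ as a right $\mathcal C$-module.

**Theorem 1** ([P, Theorem 1.1]). *An $N$-dimensional covariant differential calculus exists if and only if $\tilde F=0$. In that case it is uniquely determined by*
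$$x^i\,dx^j=R^{ij}{}_{kl}\,dx^k\,x^l+Z^{ij}{}_k\,dx^k,\qquad \Psi^1(dx^i)=\Lambda^i{}_j\otimes dx^j.\tag{4}$$

### Previous work

The objects $\mathcal B,\mathcal C,\Psi$ are due to Podleś and Woronowicz [PW]. The only proof of Theorem 1 in this generality that I know is the original one in [P]. It encodes a calculus as a homomorphism $\mathcal C\to M_{N+1}(\mathcal C)$ and then has two main steps.

* For uniqueness, it imports from [PW, §5] the result that every $\mathcal A$-subcomodule of $\mathcal C$ consists of constants.
* For the criterion $\tilde F=0$, it appeals to "a long computation", which is not printed. That computation uses the description of the size of $\mathcal C$ in [PW, Proposition 5.3], together with Remark 5.4 and formulas (3.30) and (3.61) there.

Related work treats special families. Sitarz [S] and Gonera, Kosiński and Maślanka [GKM] found the obstruction for $\kappa$-Minkowski space. Mercati [Me] constructs four-dimensional calculi for triangular models with commuting Lorentz coordinates.

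### What is new

The statement is Podleś's. The contribution here is a proof that replaces both steps by short direct arguments.

1. An Euler identity (Lemma 3) replaces the imported result on subcomodules. It needs no basis of $\mathcal B$ or $\mathcal C$.
2. The identity $r\odot dx=R_2R_1(dx\odot r)+\tilde F\,dx$ (Lemma 1) replaces the long computation. It gives necessity and sufficiency together.

We take as given only the setting above, that is, the quantum group and the action that the theorem is about. Beyond that, the proof in §§2–4 uses just the fact that these objects are nontrivial:
$$\mathcal B\ne\mathcal A,\qquad \mathcal C\ne0.\tag{N}$$
The first condition is part of the definition of an inhomogeneous quantum group in [PW, §1]. The second says that the quantum space is nonempty. To avoid importing even these facts, we verify both in the appendix.

Given (N), §§2–4 do not use complete reducibility, (H4)–(H7), or relation (3).

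Several ingredients are known. The identities of §2 are in [PW] and [P2], and are rederived here. Testing a calculus by moving differentials through the relations goes back at least to [WZ]. Step 1 of Lemma 3 is a direct form of the Hopf-module argument in [PW, §1]. The sum in Step 2 is familiar from braided differentiation in the homogeneous case [Ma].

## 2. The hypotheses in matrix form

Putting $a=\Lambda^j{}_k$ in (H2) and in (2) gives
$$R(\Lambda\odot\Lambda)=(\Lambda\odot\Lambda)R,\tag{5}$$
$$y\odot\Lambda=R(\Lambda\odot y)+Z\Lambda-(\Lambda\odot\Lambda)Z.\tag{6}$$
By (H1),
$$f^i{}_l(\Lambda^j{}_a\Lambda^k{}_b)=(R_1R_2)^{ijk}{}_{abl},\qquad \eta^i(\Lambda^j{}_a\Lambda^k{}_b)=(R_1Z_2+Z_1)^{ijk}{}_{ab}.$$
Applying $f$ and $\eta$ to (5) therefore gives
$$R_2R_1R_2=R_1R_2R_1,\qquad R_2(R_1Z_2+Z_1)=(R_1Z_2+Z_1)R.\tag{7}$$
Finally,
$$(\eta^n*\eta^m)(\Lambda^k{}_l)=Z^{nk}{}_pZ^{mp}{}_l,\qquad (f^n{}_b*f^m{}_a)(\Lambda^k{}_l)=R^{nk}{}_{pb}R^{mp}{}_{la},$$
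so the definition of $\tilde F$ reads
$$\tilde F=(R_1-1)(Z_2Z-Z_1Z+T_1-R_2R_1T_2).\tag{8}$$

## 3. Three lemmas

For a column $e=(e^1,\dots,e^N)$ in a bimodule over $\mathcal F$ or $\mathcal C$, put
$$E(x,e)=x\odot e-R(e\odot x)-Ze.$$
The first formula of (4) says that $E(x,dx)=0$.

**Lemma 1 (the obstruction).** *If $E(x,e)=0$ in an $\mathcal F$-bimodule, then*
$$r\odot e=R_2R_1(e\odot r)+\tilde Fe.$$

*Proof.* Move $e$ to the left in each term of $q\odot e$:
$$\begin{aligned}
x\odot x\odot e&=R_2R_1(e\odot x\odot x)+(R_2Z_1+Z_2R)(e\odot x)+Z_2Ze,\\
(Zx)\odot e&=Z_1R(e\odot x)+Z_1Ze,\\
T\odot e&=T_1e.
\end{aligned}$$
Since $e\odot x\odot x=e\odot q+Z_2(e\odot x)-T_2e$, we obtain
$$\begin{aligned}
q\odot e=R_2R_1(e\odot q)&+(R_2R_1Z_2+R_2Z_1+Z_2R-Z_1R)(e\odot x)\\
&+(Z_2Z-Z_1Z+T_1-R_2R_1T_2)e.
\end{aligned}$$
Multiply by $R_1-1$. The first term becomes $R_2R_1(e\odot r)$, because $(R_1-1)R_2R_1=R_2R_1(R_2-1)$ by (7). The coefficient of $e\odot x$ equals $(R_1+1)Z_2R$ by (7), so it is killed by $R_1-1$. The last term becomes $\tilde Fe$ by (8). ∎

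In $\mathcal B\otimes\mathcal C$ and $\mathcal B\otimes\Gamma$ we now often omit the tensor sign, with $\Lambda,y$ in the first factor and $x,e$ in the second. Put
$$x'=\Psi(x)=\Lambda x+y,\qquad e'=\Lambda e.$$

**Lemma 2 (covariance).** *For any column $e$ in a $\mathcal C$-bimodule,*
$$E(x',e')=(\Lambda\odot\Lambda)E(x,e).$$

*Proof.* Expanding the left side gives
$$(\Lambda\odot\Lambda)(x\odot e)-R(\Lambda\odot\Lambda)(e\odot x)+\bigl(y\odot\Lambda-R(\Lambda\odot y)-Z\Lambda\bigr)e.$$
Apply (5) to the second term and (6) to the third. ∎

The last lemma says that a translation-invariant polynomial is constant. Classically, such a polynomial is killed by the Euler operator $x^i\partial_i$, which multiplies its leading part by its degree. We build an Euler operator from the coaction alone.

**Lemma 3 (invariants).** *If $u\in\mathcal C$ and $\Psi(u)\in\mathcal A\otimes\mathcal C$, then $u\in\mathbb C1$.*

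*Proof. Step 1: if $a_i\in\mathcal A$ and $a_iy^i\in\mathcal A$, then every $\varepsilon(a_i)$ is zero.*

Let $\pi:\mathcal B\to\mathcal B/\mathcal A$ be the quotient map of left $\mathcal A$-modules. Let $W$ be the space of scalar rows $c$ with $c_i\pi(y^i)=0$. For $c\in W$, applying $(\mathrm{id}\otimes\pi)\Delta$ to $c_iy^i\in\mathcal A$ gives
$$c_i\Lambda^i{}_j\otimes\pi(y^j)=0.$$
Thus $W$ is $\Lambda$-invariant. It is proper because $\mathcal B\neq\mathcal A$, so $W=0$ by irreducibility.

Applying $(\pi\otimes\mathrm{id})\Delta$ to $a_iy^i\in\mathcal A$ gives, in Sweedler notation,
$$a_{i(1)}\pi(y^i)\otimes a_{i(2)}=0.$$
The map $m\otimes a\mapsto S^{-1}(a)m$ turns this into $\varepsilon(a_i)\pi(y^i)=0$. Since $W=0$, Step 1 follows.

*Step 2: the Euler identity.* By Step 1 there is a linear map $\theta:\mathcal B\to\operatorname{span}\{x^i\}\subset\mathcal C$ with
$$\theta(a)=0,\qquad\theta(ay^i)=\varepsilon(a)x^i\qquad(a\in\mathcal A).$$
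Define the linear map $\Theta:\mathcal B\otimes\mathcal C\to\mathcal C$ by $\Theta(b\otimes c)=c\,\theta(b)$. It kills $\mathcal A\otimes\mathcal C$. Let $\mathcal C_n$ be the span of the monomials of degree at most $n$. We claim that
$$\Theta\Psi(u)\equiv nu\pmod{\mathcal C_{n-1}}\qquad(u\in\mathcal C_n,\ n\ge1).\tag{9}$$

Since $\Theta\Psi(1)=0$, it suffices to check this, for each $n$, on the entries of $x^{\odot n}$. Put $X=\Lambda x$ and expand $\Psi(x^{\odot n})=(X+y)^{\odot n}$.

The term without $y$ is killed by $\Theta$. Terms with at least two factors $y$ have entries in $\mathcal B\otimes\mathcal C_{n-2}$, so $\Theta$ sends them into $\mathcal C_{n-1}$.

There remain $n$ terms with a single $y$. By (6), $y\odot X\equiv R(X\odot y)$ modulo $\mathcal A\otimes\mathcal C$, and this subalgebra contains the entries of $X$. Hence the term with $y$ in position $k$ is congruent modulo $\mathcal A\otimes\mathcal C$ to
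$$R_kR_{k+1}\cdots R_{n-1}\bigl(X^{\odot(n-1)}\odot y\bigr).$$
Its image under $\Theta$ is $R_k\cdots R_{n-1}x^{\odot n}$. The relation $r=0$ gives $R_jx^{\odot n}\equiv x^{\odot n}$ modulo $\mathcal C_{n-1}$ for every $j$. So each of the $n$ terms contributes $x^{\odot n}$, which proves (9).

Now let $\Psi(u)\in\mathcal A\otimes\mathcal C$, so that $\Theta\Psi(u)=0$. If $u\in\mathcal C_n$ with $n\geq1$, then (9) gives $u\in\mathcal C_{n-1}$. By descent, $u\in\mathcal C_0=\mathbb C1$. ∎

## 4. Proof of Theorem 1

**Uniqueness.** Let $(\Gamma,\Psi^1,d)$ be an $N$-dimensional covariant calculus, and put $e=dx$. Since $d1=0$,
$$\Psi^1(e)=(\mathrm{id}\otimes d)\Psi(x)=e'.$$
Write $E(x,e)^{ij}=e^kK^{ij}{}_k$ with $K^{ij}{}_k\in\mathcal C$. By Lemma 2,
$$\Psi^1E(x,e)=E(x',e')=(\Lambda\odot\Lambda)E(x,e).$$
Comparing the coefficients of $1\otimes e^m$ gives
$$(\Lambda^k{}_m\otimes1)\,\Psi(K^{ij}{}_k)=\Lambda^i{}_a\Lambda^j{}_b\otimes K^{ab}{}_m.\tag{10}$$

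Multiply on the left by $S^{-1}(\Lambda^m{}_l)\otimes1$ and sum over $m$. Since $S^{-1}(\Lambda^m{}_l)\Lambda^k{}_m=\delta^k_l$, we find that $\Psi(K^{ij}{}_l)\in\mathcal A\otimes\mathcal C$. By Lemma 3, $K$ is a scalar matrix. Equation (10) now says that $K\Lambda=(\Lambda\odot\Lambda)K$, so $K=0$ by (1).

This proves (4). In the basis $e$, these formulas determine the left action and the coaction, and the Leibniz rule determines $d$.

**Necessity of $\tilde F=0$.** We have just shown that $E(x,e)=0$ in any such calculus. Since $r=0$ in $\mathcal C$, Lemma 1 gives $\tilde Fe=0$. The $e^i$ are a basis over $\mathcal C\ne0$, so $\tilde F=0$.

**Existence.** Suppose $\tilde F=0$. Let $\Gamma$ be the free right $\mathcal C$-module with basis $e^1,\dots,e^N$.

*Left action.* Let each $x^i$ act by the right-module endomorphism prescribed by $E(x,e)=0$. This makes $\Gamma$ an $\mathcal F$-bimodule in which $e\odot r=0$. Lemma 1 gives $r\odot e=0$, so the left action factors through $\mathcal C$.

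*Differential.* The derivation $d:\mathcal F\to\Gamma$ with $dx=e$ satisfies, by (H3),
$$dr=(R-1)(x\odot e+e\odot x-Ze)=(R-1)E(x,e).\tag{11}$$
This is zero, and the entries of $r$ act as zero on both sides of $\Gamma$. So $d$ factors through $\mathcal C$. Clearly $(d\mathcal C)\mathcal C$ spans $\Gamma$.

*Coaction.* Put $\Psi^1(e^ic_i)=e'^{\,i}\,\Psi(c_i)$. This is the tensor product of the coactions given by $\Lambda$ and $\Psi$, and it respects right multiplication by construction. Lemma 2 gives $E(x',e')=0$, so
$$\Psi^1(x\odot e)=R(e'\odot x')+Ze'=x'\odot e'.$$
Hence $\Psi^1$ respects left multiplication by the generators, and therefore by all of $\mathcal C$.

Finally, $\Psi^1d$ and $(\mathrm{id}\otimes d)\Psi$ both satisfy $D(ab)=\Psi(a)D(b)+D(a)\Psi(b)$, and both send $x$ to $e'$. They are therefore equal. ∎

## 5. The exterior algebra

The companion theorem of [P] follows from the same identities. Assume $\tilde F=0$.

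By an *extension* of $(\Gamma,\Psi^1,d)$ we mean a differential graded algebra, generated by $\mathcal C$ and $d\mathcal C$, with a graded multiplicative coaction commuting with $d$, that agrees with the given data in degrees $0$ and $1$. An *exterior algebra* is an extension that maps to every extension by a graded homomorphism fixing $\mathcal C$ and respecting $d$ and the coaction.

By (H3) and (7), the matrices $-R_1,\dots,-R_{n-1}$ define a representation of the symmetric group $\mathfrak S_n$. Let $P_n$ be its averaging projector, the normalized antisymmetrizer.

**Theorem 2** ([P, Theorem 2.1]). *There is a unique exterior algebra $\Omega$. It satisfies $dx\odot dx=-R(dx\odot dx)$. If $\alpha^\gamma$ runs through a basis of the row space of $P_n$, then the forms $\alpha^\gamma(dx)^{\odot n}$ are a basis of the right $\mathcal C$-module $\Omega^n$.*

*Proof.* Take the free differential graded algebra on $x$ and $e=dx$, and put $w=(1+R)(e\odot e)$. Let $\Omega$ be its quotient by the entries of $r$, $E=E(x,e)$ and $w$. We have $dr=(R-1)E$ as in (11), and also $dE=w$ and $dw=0$. So $d$ descends to $\Omega$.

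The substitution $x\mapsto x'$, $e\mapsto e'$ preserves the three relations, by the existence of $\Psi$, Lemma 2 and (5) respectively. It defines a coaction commuting with $d$, because the required identities hold on generators.

Imposing only $r=0$ and $E=0$ gives the tensor algebra of $\Gamma$ over $\mathcal C$. Its degree $n$ part is right-free on the entries of $e^{\odot n}$. In this algebra
$$x\odot e\odot e=R_1R_2(e\odot e\odot x)+(R_1Z_2+Z_1)(e\odot e).$$
Multiplying by $1+R_2$ and using (7) gives
$$x\odot w=R_1R_2(w\odot x)+(R_1Z_2+Z_1)w.$$
Thus elements of $\mathcal C$ can be moved to the right past both $e$ and $w$. The degree $n$ part of the ideal generated by $w$ is therefore the right $\mathcal C$-span of the entries of $(1+R_k)e^{\odot n}$, for $1\le k<n$.

The rows of the matrices $1+R_k$ together span the row space of $1-P_n$, which is complementary to that of $P_n$. This gives the stated basis. In particular $\Omega^0=\mathcal C$ and $\Omega^1=\Gamma$, so $\Omega$ is an extension.

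In any extension, $r=0$ and $E=0$, hence $w=dE=0$. So $\Omega$ maps to it as required. The maps between two exterior algebras fix the generators, so they are mutually inverse. ∎

## Appendix. Verification of (N)

This appendix concerns only the setting and does not involve differential calculi.

### A.1. $\mathcal B\ne\mathcal A$

Suppose that all $y^i$ lie in $\mathcal A$. The representation $\left(\begin{smallmatrix}\Lambda&y\\0&1\end{smallmatrix}\right)$ then splits by complete reducibility, so $y=\Lambda c-c$ for a scalar column $c$. Substituting in (6) gives
$$(\Lambda\odot\Lambda)(Z+c_1-Rc_2)=(Z+c_1-Rc_2)\Lambda.$$
Hence $Z=Rc_2-c_1$ by (1).

Let $V$ be the free left $\mathcal A$-module on $z^1,\dots,z^N$. By (H1), the rule $z^sa=(a*f^s{}_t)z^t$ makes $V$ a bimodule. In it $z\odot\Lambda=R(\Lambda\odot z)$, so
$$z\odot y=R(y\odot z)+(Rc_1-c_2)z.$$
Therefore
$$z\odot y+y\odot z-Zz=(R+1)\bigl(y\odot z+(c_1-c_2)z\bigr),$$
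and this is killed by $R-1$.

It follows that $y+z$ satisfies (2) and (3) in the algebra $\mathcal A\oplus V$ with $V^2=0$. So there is a homomorphism $\mathcal B\to\mathcal A\oplus V$ fixing $\mathcal A$ and sending $y$ to $y+z$. This contradicts $y^i\in\mathcal A$. ∎

### A.2. $\mathcal C\ne0$

If $T=0$, then $x\mapsto0$ is a character. In general we use the classical symmetric-group argument for the Poincaré–Birkhoff–Witt theorem, in the style of Witt and Lazard (see [L], and also [E]).

*A Jacobi identity.* Put $J=Z_1-Z_2$. Since $A_3R_1=A_3R_2=-A_3$, we obtain
$$A_3JR=-A_3J,\qquad A_3(T_1-T_2)=A_3JZ,\qquad A_3JT=0.$$
The first equation comes from (7), the second from (8) and (H5), and the third is in (H6). Hence
$$A_3(q\odot x-x\odot q)=A_3\bigl(-J(x\odot x)+(T_1-T_2)x\bigr)=-A_3Jq.$$
Multiplying by $-2$ gives, in $\mathcal F$,
$$A_3(r\odot x-x\odot r)=-A_3Jr.\tag{12}$$

*An action of $\mathfrak S_n$.* Let $\mathcal F_n$ be the polynomials of degree at most $n$. Let $I_n$ be the span of the elements $u\,r^{ij}v$ with $\deg u+\deg v\le n-2$, so that $I_1=0$.

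Fix $n\ge2$. For $1\le k<n$, define a linear operator $t_k$ on $\mathcal F_n$ by
$$t_k(\mathcal F_{n-1})=0,\qquad t_k(x^{\odot n})=r_{[k]}:=x^{\odot(k-1)}\odot r\odot x^{\odot(n-k-1)}.$$
The leading part of $r_{[k]}$ is $(R_k-1)x^{\odot n}$, so
$$t_l(r_{[k]})=(R_k-1)r_{[l]}.$$
Also $R_kr_{[k]}=-r_{[k]}$. The operators $s_k=1+t_k$ satisfy the Coxeter relations on $\mathcal F_n/I_{n-1}$:

* We have $t_k^2=-2t_k$, so $s_k^2=1$.
* Let $|k-l|>1$. Modulo $I_{n-1}$, both $t_kt_l(x^{\odot n})$ and $t_lt_k(x^{\odot n})$ equal the product with $r$ inserted at both places. So $s_k$ and $s_l$ commute.
* Let $l=k+1$. Then
$$s_ks_ls_k-s_ls_ks_l=(t_kt_lt_k-t_k)-(t_lt_kt_l-t_l).$$
With $A_3$ acting in positions $k,k+1,k+2$, we have $A_3=(1-R_l+R_kR_l)(1-R_k)$. Hence
$$(t_kt_lt_k-t_k)(x^{\odot n})=\bigl((R_k-1)(R_l-1)-1\bigr)r_{[k]}=\tfrac12A_3r_{[k]}.$$
By (7), the same holds with $k$ and $l$ exchanged. The difference $\tfrac12A_3(r_{[k]}-r_{[l]})$ has entries in $I_{n-1}$ by (12).

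The average over this action is the identity on $\mathcal F_{n-1}/I_{n-1}$. It kills the image of each $t_k$, and hence kills $I_n/I_{n-1}$. Therefore $I_n\cap\mathcal F_{n-1}=I_{n-1}$.

If $\mathcal C=0$, then $1$ lies in some $I_n$, and descent gives $1\in I_1=0$. This is impossible. ∎
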